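\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\H{{\mathbb H}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\P{{\mathcal P}}
\def\X{{\mathcal X}}
\def\f{\varphi}
\def\Vol{\operatorname{Vol}}

\begin{document}

\title{Disjoint facets and essential hyperbolic Coxeter polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $c<1$ there are only finitely many finite-volume hyperbolic Coxeter polytopes of dimension at least $4$ in which the proportion of diverging pairs of facets is at most $c$, and that they can be listed by an algorithm. This extends a theorem of Felikson and Tumarkin to the largest possible range. We also disprove their finiteness conjecture by constructing infinitely many essential compact Coxeter polytopes in $\H^4$. These polytopes are quasi-arithmetic and fall into infinitely many commensurability classes.
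\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to find out how few pairs of disjoint facets a hyperbolic Coxeter polytope can have, and to decide the conjecture that motivated this question. A convex polytope in $\H^d$ is a \emph{Coxeter polytope} if each of its dihedral angles has the form $\pi/m$ with $m$ an integer. Given such a polytope $P$ of finite volume, write $d$ for its dimension, $n$ for the number of facets, and $p$ for the number of pairs of facets lying in diverging hyperplanes. If $P$ is compact, $p$ is just the number of pairs of disjoint facets.

Felikson and Tumarkin~\cite{FT} proved that only finitely many compact polytopes satisfy $d\ge4$ and $p\le n-d-2$, and gave an algorithm listing them. We consider the much larger sets $\P(c)$ of finite-volume Coxeter polytopes defined by
$$
P\in\P(c)\quad\text{if}\quad d\ge4\quad\text{and}\quad p\le c\binom n2 .
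$$

\begin{thm}[Corollary~\ref{pairs} and Theorem~\ref{main}]
Every hyperbolic Coxeter polytope of finite volume satisfies
$$p>\binom n2-4^{d-1}n .$$
For every $c<1$ the set $\P(c)$ is finite, and its elements can be listed by an algorithm.
\end{thm}

\begin{remark}
The class treated in~\cite{FT} is contained in $\P(1/2)$. The range $c<1$ is best possible, because $\P(1)$ is infinite. Every facet has at least $d$ neighbors, so $p\le\binom n2-dn/2$, and the linear term has the right order in $n$. We do not claim that the constant $4^{d-1}$ is sharp.
\end{remark}

Compact polytopes with $p\le1$ are classified in~\cite{FT0,FT1}. The classification of compact polytopes with $n\le d+4$ was recently completed, see~\cite{Bu,Mc}. We know of no earlier extension of the range $p\le n-d-2$.

Infinite series of compact Coxeter polytopes were found by Makarov~\cite{Ma} for $d=4,5$ and by Allcock~\cite{Al} for $d\le6$. They are glued from copies of finitely many pieces. This led Felikson and Tumarkin to call a compact Coxeter polytope \emph{essential} if its reflection group is not contained in a larger discrete reflection group, and no hyperplane dissects it into two Coxeter polytopes. They conjectured that there are finitely many essential polytopes of dimension at least $4$ \cite[Section~8.1]{FT}. This would be a non-arithmetic analogue of the finiteness of maximal arithmetic reflection groups~\cite{N,ABSW}. We show that the conjecture is false.

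\begin{theorem}\label{ess}
There are infinitely many essential compact Coxeter polytopes in $\H^4$.
\end{theorem}

Bogachev, Douba and Raimbault~\cite{BDR} showed that Makarov's series contain infinitely many commensurability classes. They noted that no such result was known for quasi-arithmetic polytopes in any dimension $d\ge3$, and the question is still listed as open in~\cite{GMZZ}. Our examples answer it for $d=4$.

\begin{cor}\label{qa}
There are infinitely many commensurability classes of quasi-arithmetic compact Coxeter polytopes in $\H^4$.
\end{cor}

The Main Theorem is proved in two steps. In Section~\ref{angles} we bound the dihedral angles from below in terms of $d$ and $n$. As in~\cite{FT}, we use that a face with a small dihedral angle is itself a Coxeter polytope~\cite{Bo}. (Finiteness for fixed $d\ge 4$ and $n$ also follows from Wang's theorem~\cite{W}, but that gives no algorithm.) In Section~\ref{fin} we bound the number of intersecting pairs of facets by adapting the ``smallest ball'' argument from the theory of sphere packings~\cite{KS,MTTV}.

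The plan for Theorem~\ref{ess} is as follows. In Section~\ref{constr} we specify part of the boundary of a polytope, namely an arbitrarily long $2$-face $\Pi$ and some facets around it. All but one of these facets lie in mirrors of the symmetry group of the tiling by right-angled $120$-cells. This configuration is completed to a compact polytope by Scott's convex hull method~\cite{Sc,ALR}, recalled in Section~\ref{tools}. Closing up an arithmetic piece along a rational hyperplane that is not a mirror goes back to~\cite{Ag,BT}. In Section~\ref{essential} we show that the specified facets survive every dissection and every enlargement of the group. Hence a completion of nearly minimal volume is essential.

\section{Coxeter polytopes and their faces}\label{prelim}

We work in the vector model $\H^d\subset\R^{d,1}$. A unit spacelike vector $e$ defines a hyperplane $H_e$, a half-space $H_e^-=\{x:(x,e)\le0\}$ and a reflection $s_e$. A \emph{polyhedron} is a finite intersection of half-spaces with non-empty interior, and a \emph{polytope} is a polyhedron of finite volume. The \emph{normals} of a polyhedron $P$ are the outer unit normals of its facets, and $f_e$ is the facet with normal $e$. Two normals are \emph{adjacent} if their facets share a face of codimension $2$.

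If $P$ is Coxeter, $G_P$ denotes its reflection group. Distinct normals of such $P$ satisfy $-(e,e')=\cos(\pi/m)$ with $m\ge2$, or $-(e,e')\ge1$. The value $1$ does not occur when $P$ is compact.

We use the following standard properties of acute-angled polyhedra, that is, polyhedra with all dihedral angles at most $\pi/2$ (see~\cite{An,V1}).
\begin{itemize}
\item[(A)] Distinct normals have non-positive product. Several facets have a common point if and only if their hyperplanes do, and then they meet in a face of the expected codimension.
\item[(B)] Conversely, let finitely many unit vectors have pairwise non-positive products, and let their half-spaces have a common interior point. Then each of them is a normal of the intersection.
\item[(C)] The orthogonal projection onto the plane of a face maps the polyhedron to that face, and interior points to relative interior points.
\end{itemize}

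The next statement is the principle behind Vinberg's algorithm.

\begin{prop}[\cite{V2}]\label{vin}
Let $F$ be a fundamental polytope of a discrete reflection group, let $q\in F$, and let $H_c$ be a mirror with $(c,q)<0$. Suppose that $(c,\beta)\le0$ for every normal $\beta$ of $F$ such that $H_\beta$ is strictly closer to $q$ than $H_c$. Then $c$ is a normal of $F$.
\end{prop}

For every $d\ge2$ there is an explicit $\nu_d>0$ such that all Coxeter $d$-polytopes have volume at least $\nu_d$ (see~\cite{AW}). Coxeter polytopes of finite volume exist only for $d\le995$~\cite{Pr}; this bound was recently lowered to $81$~\cite{GZ}.

Finally, let $a,b$ be unit vectors with $(a,b)=-\cos(\pi/m)$. Put
$$A=\langle a,b\rangle,\qquad U=A^\perp,\qquad E=\H^d\cap U,$$
and write $e=e^A+e^U$ for the corresponding decomposition of a vector. If $(e,a)=-\xi$ and $(e,b)=-\eta$, then
\begin{equation}\label{proj}
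|e^A|^2=\frac{\xi^2+\eta^2+2\xi\eta\cos(\pi/m)}{\sin^2(\pi/m)} .
\end{equation}

\section{Lower bound for dihedral angles}\label{angles}

\begin{lemma}\label{angle}
Let $P$ be a Coxeter polytope of dimension $d\ge4$ with $n$ facets and with a dihedral angle $\pi/m$, $m\ge7$. Let $B_m\subset\H^{d-2}$ be a ball of radius $\operatorname{artanh}(2\sin(\pi/m))$. Then $n\Vol(B_m)\ge\nu_{d-2}$. In particular, $m\le C_d\,n^{1/(d-2)}$ with $C_d$ explicit.
\end{lemma}

\begin{proof}
Let $a,b$ be the normals forming this angle, and let $f=P\cap E$. By~\eqref{proj}, any other normal $e$ either lies in $U$ or satisfies
$$|e^A|\ge\frac1{2\sin(\pi/m)}>1 .$$
In the second case $e^U=\sqrt{|e^A|^2-1}\;z_e$ for some point $z_e\in E$, and $H_e$ misses $E$. So the normals of $f$ are normals of $P$. Thus $f$ is a Coxeter polytope, and $\Vol(f)\ge\nu_{d-2}$.

Fix a unit vector $\xi\in A$ having negative products with $a$ and $b$. For $q\in f$ consider the ray $\cosh t\cdot q+\sinh t\cdot\xi$, $t\ge0$. Different points $q$ give different ideal endpoints, and $P$ has finitely many ideal vertices. Hence for all but finitely many $q$ the ray leaves $P$.

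The ray can only leave through a facet $f_e$ of the second kind. In that case $(e^U,q)+(e^A,\xi)>0$, so
$$\sqrt{|e^A|^2-1}\,\cosh\operatorname{dist}(q,z_e)<|e^A| .$$
This means that $\tanh\operatorname{dist}(q,z_e)<1/|e^A|\le2\sin(\pi/m)$. Therefore $f$ is covered, up to finitely many points, by $n$ copies of $B_m$.
\end{proof}

\section{Finiteness of the number of polytopes}\label{fin}

Let $P\subset\H^d$ be an acute-angled polyhedron. Fix an interior point $o$, and let $t_e$ be the distance from $o$ to $H_e$.

\begin{lemma}\label{kiss}
For every normal $e_0$ of $P$, there are fewer than $4^{d-1}$ normals $e\ne e_0$ with $(e,e_0)\ge-1$ and $t_e\le t_{e_0}$.
\end{lemma}

\begin{proof}
Put $t=t_{e_0}$ and let $o'$ be the projection of $o$ to $H_{e_0}$, so that $o=\cosh t\cdot o'-\sinh t\cdot e_0$. For $e$ as in the statement write
$$e=-\gamma e_0+\mu o'+x,\qquad 0\le\gamma\le1,\qquad x\in\langle e_0,o'\rangle^\perp\cong\R^{d-1}.$$
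From $(e,o)=-\sinh t_e$ we get $\mu=(\gamma\sinh t+\sinh t_e)/\cosh t$. Thus $0<\mu<1+\gamma$ and $|x|^2=1-\gamma^2+\mu^2>0$.

For two such normals, the inequality $(e,e')\le0$ gives
$$
\frac{(x,x')}{|x||x'|}\le\frac{\mu\mu'-\gamma\gamma'}{\sqrt{1-\gamma^2+\mu^2}\,\sqrt{1-\gamma'^2+\mu'^2}} .
$$
The derivative of the right-hand side in $\mu$ has the sign of $\mu'(1-\gamma^2)+\gamma\gamma'\mu\ge0$, and likewise for $\mu'$. Substituting $\mu=1+\gamma$ and $\mu'=1+\gamma'$, we obtain
$$
\frac{(x,x')}{|x||x'|}\le\frac{1+\gamma+\gamma'}{2\sqrt{(1+\gamma)(1+\gamma')}}\le\frac34 .
$$
The last step holds because the middle expression is non-decreasing in $\gamma,\gamma'\in[0,1]$.

So the unit vectors $x/|x|$ are at mutual distance at least $1/\sqrt2$. Comparing volumes of balls in $\R^{d-1}$, we see that there are at most $(1+2\sqrt2)^{d-1}<4^{d-1}$ of them.
\end{proof}

Assigning each non-diverging pair of facets to a member of the pair farthest from $o$, we obtain the following.

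\begin{cor}\label{pairs}
Every acute-angled polyhedron in $\H^d$ satisfies $p>\binom n2-4^{d-1}n$.
\end{cor}

\begin{theorem}\label{main}
For every $c<1$ the set $\P(c)$ is finite and can be listed by an algorithm.
\end{theorem}

\begin{proof}
Let $P\in\P(c)$. The dimension $d$ is bounded, and $n<1+2\cdot4^{d-1}/(1-c)$ by Corollary~\ref{pairs}. Lemma~\ref{angle} now bounds the labels of the Coxeter diagram. So we have an explicit finite list of possible diagrams, with the weights of the dotted edges left unspecified. Such a diagram determines $G_P$ as an abstract group. By Mostow--Prasad rigidity it corresponds to at most one polytope.

A diagram is realized if and only if there are unit vectors $e_i\in\R^{d,1}$ with the following two properties. They have the prescribed products, which are required to be less than $-1$ for dotted edges. The cone $\{x:(x,e_i)\le0\text{ for all }i\}$ has non-empty interior and lies in the closed future light cone. This is a first-order statement about real numbers with algebraic coefficients. It is decided by Tarski's algorithm, which also produces the weights.
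\end{proof}

\section{Tools in dimension $4$}\label{tools}

Put $\f=2\cos(\pi/5)$ and $K=\Q(\f)$. Let $\Gamma$ be the reflection group of the compact simplex in $\H^4$ with diagram
$$e_1\overset{5}{\text{ --- }}e_2\text{ --- }e_3\text{ --- }e_4\overset{4}{\text{ --- }}e_5,$$
and write $s_i=s_{e_i}$. The $\Gamma$-images of the $e_i$ are called \emph{roots}. The images of $e_5$ are called \emph{short} roots, and their mirrors are called \emph{walls}. The walls cut $\H^4$ into right-angled $120$-cells.

The group generated by the reflections in two intersecting mirrors is conjugate into some $\langle s_i,s_j\rangle$. Hence for non-proportional roots $e,e'$ we have
\begin{equation}\label{values}
|(e,e')|\in(1,\infty)\cup
\begin{cases}
\{0,\ \cos\frac{2\pi}5,\ \frac12,\ \frac1{\sqrt2},\ \cos\frac\pi5\}&\text{always},\\
\{0,\ \frac1{\sqrt2}\}&\text{if $e$ is short},\\
\{0\}&\text{if both are short}.
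\end{cases}
\end{equation}

Let $V$ be the $K$-span of $e_1,\dots,e_4,\sqrt2e_5$. It is $\Gamma$-invariant, the form takes values in $K$ on it, and the Gram determinant of this basis is $-1/(8\f)$. The Galois conjugate form is positive definite. A vector is called \emph{rational} if it is proportional to a vector of $V$. A polytope is rational if all its normals are.

\begin{lemma}\label{rat}
Let $P$ be a rational compact Coxeter polytope.
\begin{itemize}
\item[1)] If $H_\alpha$ dissects $P$ into two Coxeter polytopes, then $\alpha$ is rational.
\item[2)] Every discrete group $G\supset G_P$ preserves $V$. In particular, its mirrors have rational normals.
\end{itemize}
\end{lemma}

\begin{proof}
1) If $H_\alpha$ crosses the interior of a facet $f_e$, then $e$ is a normal of both pieces, so $(\alpha,e)=0$ by (A). Hence every $2$-face of the compact $3$-polytope $Q=P\cap H_\alpha$ either has a rational normal in $\alpha^\perp$, or is a $2$-face of $P$.

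Let $S$ be the real span of $V\cap\alpha^\perp$. We need to show that $S=\alpha^\perp$. If all faces of $Q$ are of the first kind, their normals span $\alpha^\perp$. Otherwise $S$ contains the $3$-dimensional span of a face $f$ of the second kind. If $S$ equals this span, then all other faces of $Q$ are of the first kind and are orthogonal to $f$. Then $Q$ contains a ray orthogonal to $f$, which is impossible.

2) For $g\in G$ the group $G_P\cap g^{-1}G_Pg$ is a lattice. It is absolutely irreducible, so it spans $\operatorname{End}_K(V)$ over $K$. Thus conjugation by $g$ preserves $\operatorname{End}_K(V)$, and $g=\mu g_0$ with $g_0\in\mathrm{GL}(V)$ and $\mu\in\R$. Since $g$ is an isometry, $\mu^2\in K$. Since $\det g=\pm1$, also $\mu^5\in K$. Hence $\mu\in K$.
\end{proof}

The next lemma is a version of the argument of~\cite{Sc,ALR}.

\begin{lemma}\label{scott}
Let $R$ be a Coxeter polyhedron whose normals are roots, and let $Y\subset R$ be compact. Then there is a compact Coxeter polytope $R'$ with $Y\subset R'\subset R$ whose normals are roots and include all normals of $R$.
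\end{lemma}

\begin{proof}
We may assume that $Y$ contains an interior point of each facet of $R$. The group $G_R\subset\Gamma$ is geometrically finite and has no parabolic elements. So it acts cocompactly on some closed convex set $C$ whose interior contains $Y$. Let $Z$ be the intersection of all half-spaces that are bounded by walls and contain $C$. It is a $G_R$-invariant convex union of $120$-cells.

We claim that each cell of $Z$ is within distance $\operatorname{arcosh}2$ of $C$. Take a cell at distance $t$ from $C$, with $\cosh t>2$. Let $q$ in the cell and $q'\in C$ realize this distance, and let $\xi$ be the unit tangent vector at $q$ pointing to $q'$. Then $\xi$ is a non-negative combination of the mutually orthogonal normals of the cell at $q$. There are at most four of them, so one of them, $w$, satisfies $(\xi,w)\ge1/2$.

The hyperplane through $q'$ orthogonal to $qq'$ supports $C$. Its unit normal $\sinh t\cdot q+\cosh t\cdot\xi$ has product greater than $1$ with $w$, so this hyperplane misses $H_w$. Thus the wall $H_w$ separates the cell from $C$, and the claim follows.

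Hence $R'=R\cap Z$ is compact. Adjacent facets of $Z$ are orthogonal. Let $e$ be a normal of $R$, and let $w$ be a normal of $Z$ with $(w,e)>0$. Then $w=s_e(w)+2(w,e)e$, where $s_e(w)$ is also a normal of $Z$. So $w$ is not a normal of $R'$. Now~\eqref{values} shows that $R'$ is a Coxeter polytope.
\end{proof}

\section{Polytopes in dimension $4$}\label{constr}

\subsection{A plane tiled by decagons}

Put $a=e_1$ and $b=e_2$, and let $A,U,E$ be as in Section~\ref{prelim}, with $m=5$. If $H_e\cap E$ is a line, we call it the \emph{trace} of $e$. We say that $e$ has \emph{type $b$} if $(e,a)=0>(e,b)$, and \emph{type $a$} if $(e,b)=0>(e,a)$. The $A$-components of two vectors are positively proportional if the types agree, and make the angle $\pi/5$ if the types are opposite.

Put $y=e_3$. It has type $b$, and by~\eqref{proj}
$$|y^A|^2=\frac{\f}{\sqrt5},\qquad |y^U|^2=\frac1{\f\sqrt5}=\frac{1}{4\cos^2(\pi/10)},\qquad |y^U|=0.5257\ldots$$
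So the simplex meets $E$ in a triangle $OM_0v_0$ with angles $\pi/10$ at $O$, $\pi/2$ at $M_0$ and $\pi/4$ at $v_0$. Its sides $OM_0$, $Ov_0$, $M_0v_0$ lie on the traces of $y$, $e_4$, $e_5$ respectively.

Let $\sigma$ be the product of the longest elements of $\langle s_1,s_2,s_3\rangle$ and $\langle s_1,s_2\rangle$. It exchanges $a$ and $b$, and acts on $E$ as the reflection in $OM_0$. Thus $\Lambda=\langle\sigma,s_4,s_5\rangle$ acts on $E$ as the symmetry group of the tiling by regular right-angled decagons. The action is faithful, since each defining relation of the triangle group contains $\sigma$ an even number of times. The edge length $\lambda$, the inradius $r$ and the circumradius $\rho$ of a decagon satisfy
$$\cosh\lambda=\f^2,\qquad\cosh r=\sqrt2\,\f,\qquad\sinh^2\rho=2\f^3 .$$

We use three kinds of roots.

\smallskip
\emph{Vertical roots} are the $\Lambda$-images of $\pm e_4$ and $\pm e_5$. They lie in $U$. Their traces are the \emph{diagonals} (lines through the center and a vertex of a decagon) and the \emph{edge lines}. The roots of edge lines are short.

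\smallskip
\emph{Tilted roots} are the $\Lambda$-images of $y$. Their traces are the \emph{medians} (lines through the center and an edge midpoint of a decagon).

\smallskip
\emph{Caps} are the $\Lambda$-images of the short root $c=s_3s_4(e_5)=e_5+\sqrt2(e_3+e_4)$. This root is orthogonal to $e_4$ and $e_5$, and $c^A=\sqrt2\,y^A$. Hence $|c^A|^2=1+1/\sqrt5$ and $c^U=5^{-1/4}v_0$. So every vertex $v$ of the tiling has a cap $c_v$ with
$$c_v^U=5^{-1/4}v .$$
If $v,v'$ are joined by an edge, then their caps have opposite types, and $(c_v,c_{v'})=(\f^2-\cosh\lambda)/\sqrt5=0$.

\smallskip
If a vertex $v\in H_y^-$ is at distance $t$ from the trace of $y$, then
\begin{equation}\label{ycap}
(y,c_v)=\frac{\sqrt2\,\f}{\sqrt5}\Big(\varepsilon-\frac{\sinh t}{\sinh\rho}\Big),
\end{equation}
where $\varepsilon=1$ if the types agree and $\varepsilon=\cos(\pi/5)$ otherwise. The same formula holds for every tilted root. For $v=v_0$ we have $t=\lambda/2$, $\varepsilon=1$ and $(y,c)=1/\sqrt2$.

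Let $D$ be the decagon with center $O$. Number its vertices $v_0,\dots,v_9$ and its edge midpoints $M_0,\dots,M_9$ cyclically, so that $M_i$ is the midpoint of $v_{i-1}v_i$. The trace of $y$ is the line $M_0M_5$, and $v_0,\dots,v_4\in H_y^-$. The cap $c_{v_3}$ has type $a$, and $Ov_3$ makes the angle $3\pi/10$ with $OM_5$. So~\eqref{ycap} gives
\begin{equation}\label{yv3}
(y,c_{v_3})=0 .
\end{equation}

\subsection{The exceptional facet}

Let $\tau\in\Lambda$ be the half-turn about $M_1$; it exchanges $a$ and $b$. Let $X$ be the foot of the perpendicular from $M_1$ to $OM_0$, which lies strictly between $O$ and $M_0$. Put
$$y'=\tau(y),\qquad X'=\tau(X),\qquad M'=\tau(M_0).$$
The segment $XX'$ is the common perpendicular of the traces of $y$ and $y'$. Since $\sinh|XM_1|=\sinh r\sin(\pi/5)$, we get
$$\cosh|XX'|=\frac{3\f^2}2,\qquad(y,y')=\frac{\f^2}{2\sqrt5}-\frac{\cosh|XX'|}{\f\sqrt5}=-\frac12 .$$
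Therefore the diagram of $a,b,y,y'$ is a cycle with labels $5,3,3,3$. This is the diagram of a compact tetrahedron in $\H^3$, and its Gram determinant is $(2-5\f)/16$.

Let $h$ be the unit vector orthogonal to $a,b,y,y'$ with $O\in H_h^-$. It is rational, it lies in $U$, and its trace is the line $XX'$.

\begin{lemma}\label{ram}
Let $e$ be a root and $g\in\mathrm O(V)$. Suppose that $s_e$ and $s_{g(h)}$ generate a discrete group. Then either $(g(h),e)=0$ or $|(g(h),e)|>1$. In particular, $h$ is not a root.
\end{lemma}

\begin{proof}
The number $2-5\f$ has norm $-31$, so it generates a prime ideal $\mathfrak p$ of $K$. Comparing Gram determinants, we see that $h$ is proportional to a vector of $V$ whose square has odd $\mathfrak p$-adic valuation. The same holds for $g(h)$. A root is proportional to a vector of $V$ with square $1$ or $2$. So $\mu=4(g(h),e)^2\in K$ is either zero or has odd valuation.

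If $\mu\le4$, then by discreteness $\mu=2+2\cos\theta$ with $\theta\in\pi\Q$. So $\mu$ is an algebraic integer of norm at most $16$. If it is non-zero, it cannot be divisible by $\mathfrak p$. Hence $\mu=0$.
\end{proof}

\subsection{The polygon $\Pi$}

Fix $N\ge2$. We build a polygon from pieces $B_1,\dots,B_N$ and $D_1,\dots,D_{N-1}$.

Take the half of $D$ lying in $H_y^-$. Remove the quadrilateral $XM_0v_0M_1$ and add its image $X'M'v_1M_1$ under $\tau$. The result is a right-angled heptagon
$$D_1=X'XM_5v_4v_3v_2M',$$
with $v_1$ lying on the side $v_2M'$.

Consider the diagonal through $v_3$ perpendicular to $Ov_3$. Let
$$z_0,\ z_1=v_3,\ z_2,\ \dots,\ z_N$$
be consecutive vertices of the tiling on it. Let $B_i$ be the half-decagon with diameter $z_{i-1}z_i$ lying on the same side as $D$. We choose the direction so that $B_1$ contains the edge $v_2v_3$ and $B_2$ contains the edge $v_3v_4$.

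For $2\le i\le N-1$, there is a decagon with vertex $z_i$ that shares an edge with each of $B_i$ and $B_{i+1}$. Number its vertices cyclically so that $z_i$ has number $3$. Let $D_i$ be the half of this decagon with vertices $1,\dots,6$.

Let $\Pi$ be the union of all $B_i$ and $D_i$. At the points $z_1,\dots,z_{N-1}$ the angles of the pieces add up to $\pi/4+\pi/2+\pi/4$. At the other end of each shared edge they add up to $\pi/2+\pi/2$. Hence $\Pi$ is a convex polygon with angles $\pi/2$ and $\pi/4$. We note the following properties.
\begin{itemize}
\item Each side lies on the trace of $h$, $y$, $y'$ or of a vertical root. We orient these vectors outwards, call them the \emph{side vectors}, and use them to name the sides.
\item Let $w$, $w'$ and $l$ be the vertical sides containing $M_5v_4$, $v_2M'$ and $z_0z_N$ respectively. Then $w',y',h,y,w$ are consecutive sides.
\item A right angle between two vertical sides is formed by two edge lines.
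\item All vertices of the tiling that belong to $\Pi$ lie on its boundary. The center of each of the decagons used is an interior point of a side.
\end{itemize}

\subsection{Completion to a polytope}

Let $\Sigma$ consist of $a$, $b$, the side vectors, and the caps $c_v$ for all vertices $v\in\Pi$ of the tiling except $v_1$ and $v_4$. Put $\Sigma_0=\Sigma\setminus\{h\}$; this set consists of roots.

\begin{lemma}\label{cox}
Distinct elements of $\Sigma$ have non-positive products, and $\Sigma_0$ is the set of normals of a Coxeter polyhedron containing $\Pi$.
\end{lemma}

\begin{proof}
Take an interior point of $\Pi$ and move it slightly into the interior of $H_a^-\cap H_b^-$. It then lies in the interior of $H_e^-$ for all $e\in\Sigma$. By (B) and~\eqref{values}, it remains to check that the products are non-positive and that no product of roots equals $-\cos(2\pi/5)$. This is clear for products involving $a$ or $b$.

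Consider two side vectors. We know that $(y,y')=-1/2$. In any other pair one of the vectors lies in $U$. The product is then $0$ or $-1/\sqrt2$ for consecutive sides, and is less than $-|y^U|<-1/2$ otherwise.

Caps are short, so for them only the sign matters. For a side vector $e\in U$ we have $(e,c_v)=5^{-1/4}(e,v)\le0$. For two caps we have $(c_v,c_{v'})<|c^A|^2-1/\sqrt5=1$, so this product is non-positive by~\eqref{values}.

It remains to treat a cap and a tilted root. The eight triangles of the $\Lambda$-tiling around a vertex $v$ form a quadrilateral that is not crossed by any median. Its inscribed circle has radius $\lambda/2$ and touches it at edge midpoints. So the distance from $v$ to a median is at least $\lambda/2$, with equality only if the foot of the perpendicular is the midpoint of an edge at $v$.

By (C), the perpendicular from $v\in\Pi$ to the trace of $y$ has its foot on the side $XM_5$. The only edge midpoint on this side is $M_5$. So the distance exceeds $\lambda/2$ unless $v=v_4$. Likewise, the distance to the trace of $y'$ exceeds $\lambda/2$ unless $v=v_1$. By~\eqref{ycap}, the products of $y$ and $y'$ with the caps in $\Sigma$ are less than $1/\sqrt2$. By~\eqref{values}, they are non-positive.
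\end{proof}

\begin{defin}
Let $\X_N$ be the set of all rational compact Coxeter polytopes in $\H^4$ whose normals include $\Sigma$.
\end{defin}

\begin{prop}\label{nonempty}
The set $\X_N$ is not empty, and $P\cap E=\Pi$ for every $P\in\X_N$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{scott} to the polyhedron of Lemma~\ref{cox}, with $Y=\Pi$. Let $e$ be a normal of the resulting polytope $R'$ other than $a,b,y,y'$. Its projection to $h^\perp$ has non-positive products with the four normals of a compact tetrahedron, so it is timelike or zero. It is not zero, since $h$ is not a root. Therefore $|(e,h)|>1$.

Thus $H_h$ meets only the four facets $f_a,f_b,f_y,f_{y'}$ of $R'$, and is orthogonal to them. So $R'\cap H_h^-$ is a rational compact Coxeter polytope. By (B), its normals include $\Sigma$.

For any $P\in\X_N$ we have $P\cap E\subset\Pi$. By (A), every vertex of $\Pi$ is a vertex of $P$, which gives equality.
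\end{proof}

\section{Essential polytopes}\label{essential}

Throughout this section $P\in\X_N$.

\subsection{Chords of $\Pi$}

\begin{defin}
A rational unit vector $\alpha$ is \emph{admissible} if for every $e\in\Sigma_0$ with $(\alpha,e)\ne0$ the following two conditions hold:
\begin{itemize}
\item the facet $f_e$ lies in one of the closed half-spaces bounded by $H_\alpha$;
\item $|(\alpha,e)|$ is either greater than $1$ or of the form $\cos(\pi/m)$.
\end{itemize}
\end{defin}

\begin{lemma}\label{chord}
The trace of an admissible vector $\alpha\in U$ does not meet the interior of $\Pi$.
\end{lemma}

\begin{proof}
Suppose that the trace cuts a chord of $\Pi$. Call $e,e'\in\Sigma_0$ \emph{separated} if neither is orthogonal to $\alpha$ and their facets lie on different sides of $H_\alpha$. The position of a side vector is that of the corresponding side of $\Pi$. The position of a cap $c_v$ is that of $v$, because by (C) its facet contains the projection of $v$ to $H_{c_v}$.

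If adjacent normals $e,e'$ are separated, their common face lies in $H_\alpha$. Then $\alpha$ is a combination of $e$ and $e'$ with non-zero coefficients. Since $\alpha^A=0$, we obtain the following.
\begin{itemize}
\item[$(*)$] Adjacent normals of opposite types are not separated. Neither are a tilted root and an adjacent vertical root.
\end{itemize}

\medskip\noindent
{\bf Step 1: the chord does not meet the side $XX'$.}
The only perpendicular to the trace of $y$ that meets $XX'$ is the line $XX'$ itself, and the same holds for $y'$. So a chord meeting this side would separate $y$ from $y'$, contrary to $(*)$.

\medskip\noindent
{\bf Step 2: at each end, the chord is perpendicular to a side or bisects a right angle formed by edge lines.}
If the end is an interior point of a side $e$, then $(\alpha,e)=0$ by admissibility.

If the end is a corner, the two sides $e,e'$ at this corner are separated. By $(*)$ both are vertical. The angle is split into two parts of the form $\pi/m$, and their squared cosines lie in $K$ because $\alpha$ is rational. The angle $\pi/4$ can only be split as $\frac\pi8+\frac\pi8$, $\frac\pi6+\frac\pi{12}$ or $\frac\pi5+\frac\pi{20}$, and none of these is allowed. For a right angle both $e$ and $e'$ are short, so $(\alpha,e)/(\alpha,e')\in K$. This excludes $\frac\pi3+\frac\pi6$.

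\medskip\noindent
{\bf Step 3: the chord contains no vertex of the tiling.}
Such a vertex would be an end of the chord. By Step~2, the chord would start from it along an edge or along a radius of a decagon.

An edge entering the interior of $\Pi$ either meets $l$ at some $z_i$ at the angle $\pi/4$, or is the edge $v_1v_0$, which meets $XX'$. A radius entering the interior of $B_i$, or of $D_i$ with $i\ge2$, meets a side at the center of the decagon, at a multiple of $\pi/5$. In $D_1$ the only radius allowed by Step~2 at its vertex is $v_3O$, and it meets the side $y$ at the angle $3\pi/10$. Each case contradicts Step~1 or Step~2.

\medskip\noindent
{\bf Step 4: the remaining chords.}
By Step~3, no cap in $\Sigma$ is orthogonal to $\alpha$. By $(*)$, the chord meets no edge both of whose ends have their caps in $\Sigma$. So it cannot enter $B_i$ with $i\ne2$ or $D_i$ with $i\ge2$, since both its ends would then lie on the diameter. Hence the chord lies in $D_1\cup B_2$ and is the common perpendicular of two of the sides $l,w,y,y',w'$.

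The pairs $\{y,w\}$ and $\{y',w'\}$ consist of consecutive sides, and the pair $\{y,y'\}$ gives the side $XX'$. Suppose that one end lies on $y'$ or $w'$, and the other on $w$ or $l$. An end on $l$ lies between $z_1=v_3$ and $z_2$. So the chord separates $y$ from $c_{v_3}$, contrary to~\eqref{yv3} and $(*)$.

Three pairs $\{e,e'\}$ are left. For each of them we choose a vertex $v$ on the side $e$. Let $\delta$ be the distance between the traces of $e$ and $e'$, and let $t$ be the distance from $v$ to the trace of $e'$. If $x$ is the distance from $v$ to the chord, then $\sinh t=\cosh x\sinh\delta$. Therefore
$$(\alpha,c_v)^2=\frac{\sinh^2x}{\sqrt5}=\frac1{\sqrt5}\Big(\frac{\sinh^2t}{\sinh^2\delta}-1\Big).$$
The values are as follows.
$$
\begin{array}{ccc|c|c|c}
e&e'&v&\sinh t&\cosh\delta&(\alpha,c_v)^2\\\hline
l&w&v_3&\sinh\lambda&\cosh\lambda\,\sin(\pi/4)&0.631\ldots\\
l&y&v_3&\sinh\rho\,\sin(3\pi/10)&\cosh\rho\,\sin(3\pi/10)&0.029\ldots\\
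w'&y&v_2&\sinh\rho&\cosh r\,\sin(2\pi/5)&0.566\ldots
\end{array}
$$
The numbers $\cos^2(\pi/m)$ are $0,\ 0.25,\ 0.5,\ 0.654\ldots,\ 0.75,\dots$ So $\alpha$ is not admissible in any of the three cases.
\end{proof}

\subsection{Dissections}

\begin{lemma}\label{dis}
If a hyperplane dissects $P$ into two Coxeter polytopes, then one of them belongs to $\X_N$.
\end{lemma}

\begin{proof}
Let the pieces be $P_1=P\cap H_\alpha^-$ and $P_2$. They are rational by Lemma~\ref{rat}. Every normal $e$ of $P$ is a normal of at least one piece. By (A), $f_e\subset P_1$ if $(\alpha,e)<0$, and $f_e\subset P_2$ if $(\alpha,e)>0$. In particular, $\alpha$ is admissible.

If $\alpha\in U$, take an interior point of $P$ on $H_\alpha$. By (C), it projects to an interior point of $\Pi$ lying on $H_\alpha$. This contradicts Lemma~\ref{chord}. So $\alpha$ is not orthogonal to both $a$ and $b$. The rest of the argument is symmetric in $a$ and $b$, so we may assume that $(\alpha,a)<0$.

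Suppose that some $e\in\Sigma$ is not a normal of $P_1$, so that $f_e\subset P_2$. Since $e$ is adjacent to $a$, the face $f_a\cap f_e$ lies in $H_\alpha$. Thus
$$\alpha=\mu e-\nu a,\qquad\mu,\nu>0 .$$

\smallskip\noindent
{\bf Case 1: $e=b$.} Then $(\alpha,y)<0<(\alpha,y')$. Since $y$ and $y'$ are adjacent, $\alpha\in\langle y,y'\rangle$. This contradicts the linear independence of $a,b,y,y'$.

\smallskip\noindent
{\bf Case 2: $(e,b)=0$.} Then $(\alpha,b)>0$, so $f_a\cap f_b\subset H_\alpha$ and $\alpha\in A$. Hence $e\in A$, which is false.

\smallskip\noindent
{\bf Case 3: $e$ has type $b$.} The right angle between $f_a$ and $f_e$ is split into two parts of the form $\pi/m$. So $(\mu,\nu)=(\cos\theta,\sin\theta)$ with $\theta\in\{\pi/6,\pi/4,\pi/3\}$, and
$$(\alpha,b)=(e,b)\cos\theta+\cos(\pi/5)\sin\theta .$$
For $(e,b)=-1/2$ the three values are approximately $-0.03$, $0.22$, $0.45$. For $(e,b)=-1/\sqrt2$ they are approximately $-0.21$, $0.07$, $0.35$. In all cases $0<|(\alpha,b)|<1/2$, contrary to admissibility.

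\smallskip
Hence $P_1\in\X_N$.
\end{proof}

\subsection{Larger reflection groups}

\begin{lemma}\label{sup}
Every discrete reflection group $G\supset G_P$ has a fundamental polytope $F\subset P$ that belongs to $\X_N$.
\end{lemma}

\begin{proof}
By Lemma~\ref{rat}, $G\subset\mathrm O(V)$ and the fundamental polytopes of $G$ are rational.

\medskip\noindent
{\bf Step 1: the induced group on $E$.}
The pointwise stabilizer in $G$ of the trace of $y$ is a finite reflection group of rank $3$. It contains the group $\langle s_1,s_2,s_3\rangle$ of type $H_3$, so it equals that group. In particular, the pointwise stabilizer of $E$ is $\langle s_1,s_2\rangle$.

It follows that the pointwise stabilizer of the trace of any mirror of $G$ has type $G_2^{(5)}+A_1$ or $H_3$. Each of these groups contains an element that preserves $E$ and acts on it as the reflection in the trace (for $H_3$, take the central element). So the traces are the mirrors of a discrete reflection group of $E$, whose reflections are induced by elements of $G$. The polygon $\Pi$ is a union of chambers of this group.

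\medskip\noindent
{\bf Step 2: all traces crossing $\Pi$ are perpendicular to $XX'$.}
Let $\Phi\subset\Pi$ be a chamber with a side on $XX'$. Suppose that a side of $\Phi$ lies on a line $L$ crossing the interior of $\Pi$. Let $g\in G$ induce the reflection in $L$. Then $g(\Phi)\subset\Pi$ and $g(h)\in U$.

By Lemma~\ref{ram}, $g(h)$ is admissible. Its trace contains a side of $g(\Phi)$, so by Lemma~\ref{chord} it contains a side $e$ of $\Pi$. If $e\ne h$, then $|(g(h),e)|=|e^U|\in(0,1]$, contrary to Lemma~\ref{ram}. So $g$ preserves the line $XX'$. This means that $L$ is perpendicular to $XX'$, and that $g(\Phi)$ also has a side on $XX'$.

Repeating this argument, we see that $\Pi$ is cut into $j\ge1$ chambers by perpendiculars that divide $XX'$ into $j$ equal parts.

\medskip\noindent
{\bf Step 3: $j=1$.}
Let $\Phi$ be the chamber containing $X$, and let $F\subset P$ be the fundamental polytope of $G$ with face $\Phi$. The vectors $a,b,y$ are normals of $F$. If $j\ge2$, then $F$ has a normal $\beta$ whose trace is at distance $t=|XX'|/j$ from the trace of $y$. Here $|XX'|=2.044\ldots$, so $\cosh t<1.57$.

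If $a,b,\beta$ generate a group of type $H_3$, then $\beta$ has type $a$ or $b$, and $|\beta^A|=|y^A|$. This gives
$$(\beta,y)\ge\frac{\f^2}{2\sqrt5}-\frac{\cosh t}{\f\sqrt5}>0,$$
which is impossible. So $\beta\in U$ and $-(\beta,y)=|y^U|\cosh t$. This number equals $0.825\ldots$ for $j=2$, and lies between $0.52$ and $0.66$ for $j\ge3$. It is never of the form $\cos(\pi/m)$. Hence $j=1$, and $\Pi$ is a face of $F$.

\medskip\noindent
{\bf Step 4: the normals of $F$.}
Neither of the groups $G_2^{(5)}+A_1$ and $H_3$ is a reflection subgroup of the other. So each side of $\Pi$ has the same pointwise stabilizer in $G$ as in $G_P$. Therefore all side vectors are normals of $F$, as are $a$ and $b$.

By (A), the hyperplane of any other normal $\beta$ of $F$ misses $E$, so $|\beta^A|\ge1$. By~\eqref{proj}, either one of $|(\beta,a)|$, $|(\beta,b)|$ is at least $1/\sqrt2$, or both equal $1/2$. In both cases $|\beta^A|^2\ge1+1/\sqrt5$. Thus $|(\beta,q)|\ge5^{-1/4}$ for all $q\in E$.

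Now let $c_v\in\Sigma$. Then $(c_v,v)=-5^{-1/4}$. So the only normals of $F$ whose hyperplanes can be strictly closer to $v$ than $H_{c_v}$ are $a$, $b$ and the side vectors. These have non-positive products with $c_v$. By Proposition~\ref{vin}, $c_v$ is a normal of $F$. Hence $F\in\X_N$.
\end{proof}

\subsection{Proofs of Theorem~\ref{ess} and Corollary~\ref{qa}}

\begin{proof}[Proof of Theorem~\ref{ess}]
By Proposition~\ref{nonempty}, for each $N\ge2$ we can choose $P_N\in\X_N$ with
$$\Vol(P_N)<\inf_{P\in\X_N}\Vol(P)+\nu_4 .$$
Suppose that $P_N$ is not essential. By Lemma~\ref{dis} or Lemma~\ref{sup}, it is then tiled by at least two Coxeter polytopes, one of which lies in $\X_N$. That one has volume at most $\Vol(P_N)-\nu_4$, a contradiction.

So $P_N$ is essential. It has more than $N$ facets, so the $P_N$ include infinitely many pairwise non-congruent polytopes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{qa}]
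The groups $G_{P_N}$ lie in $\mathrm O(V)$, and the Galois conjugate form on $V$ is definite. So they are quasi-arithmetic. They are maximal reflection groups, so by~\cite{N,ABSW} only finitely many of them are arithmetic.

By Margulis' theorem~\cite{Mar}, the commensurator of a non-arithmetic lattice is discrete. By maximality, a non-arithmetic $G_{P_N}$ is the subgroup generated by all reflections in its commensurator. Hence two non-arithmetic polytopes $P_N$ are commensurable only if they are congruent.
\end{proof}

Lemma~\ref{scott} relies on a compact right-angled polytope, and there are none in dimension greater than $4$. We therefore leave the following open.

\begin{question}
Is the number of essential compact Coxeter polytopes of dimension at least $5$ finite?
\end{question}

\end{document}
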